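\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\hgt}{ht}
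\DeclareMathOperator{\pd}{pd}

\title{Cohen--Macaulay schemes of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Cohen--Macaulay analogue of Hartshorne's theorem on varieties of bounded degree. In any characteristic, a locally Cohen--Macaulay subscheme of projective space of codimension $c$ and degree $d$ is arithmetically Cohen--Macaulay once its dimension reaches a threshold depending only on $c$ and $d$. For $d\ge5$ and $c\ge 2d^3/27$ the threshold is exactly
\[
c+\binom{d-2}{2}.
\]
It is at most $d$ in codimension two, and always at most $d(1+\log d)^{c-1}$.

It follows that the projective dimension of the coordinate ring of a locally Cohen--Macaulay scheme is bounded in terms of its codimension and degree. Thus a question of McCullough and Seceleanu, whose answer is negative for unmixed schemes, has a positive answer for this class.
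\end{abstract}

\maketitle

\section{Introduction}

A closed subscheme $X\subset\PP^N$ of pure dimension $n$ is \emph{locally Cohen--Macaulay} if its local rings are Cohen--Macaulay, and \emph{arithmetically Cohen--Macaulay} (ACM) if its homogeneous coordinate ring is. The second condition is much stronger than the first, which holds for two skew lines in $\PP^3$ and for every smooth variety. This paper is about the range of dimensions in which the two conditions agree.

The model for this problem is the theorem of Hartshorne \cite{Har74} that a smooth variety of given degree and sufficiently large dimension is a complete intersection. Results of this kind over the complex numbers are also due to Barth and Van de Ven \cite{BV74}, and Ran \cite{Ran83} showed that in codimension two, for $N\ge6$, it is enough that the degree be at most $n$. The related tower theorems were extended to local complete intersections by Flenner \cite{Fle85}.

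For locally Cohen--Macaulay schemes much less is known. Manolache \cite{Man92} and Vatne \cite{Vat02} classified multiple structures of low degree on linear spaces of codimension two. Coand\u{a} \cite[Theorem 6]{Coa10} proved that a locally Cohen--Macaulay scheme is ACM if it extends, as such, to projective spaces of every dimension. The number of extensions needed in his proof depends on the cohomology and the generators of the ideal of the given scheme. Since locally Cohen--Macaulay schemes of given degree do not form a bounded family (double lines in $\PP^3$ have arbitrarily negative genus), this leaves open whether there is a bound in terms of the degree $d$ and the codimension $c$ alone.

We show that there is one. If $n_0(c,d)$ is the least dimension from which on all locally Cohen--Macaulay schemes of codimension $c$ and degree $d$ are ACM, then
\[
n_0(c,d)\le\max\Big\{c+\binom{d-2}{2},\ c+d-2,\ \frac{2d^3}{27}\Big\},
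\]
and $n_0(c,d)=c+\binom{d-2}{2}$ whenever $d\ge5$ and $c\ge2d^3/27$ (Theorem~\ref{main}). The schemes may be reducible or non-reduced, and the characteristic is arbitrary.

When the codimension is small compared with the degree, other arguments do better. We prove that $n_0(2,d)\le d$, which is the range in Ran's theorem, and that $n_0(c,d)\le d(1+\log d)^{c-1}$ for every $c$. For reduced schemes, dimension $c(d-1)$ is enough (Theorem~\ref{small}). In this regime we do not determine the exact threshold: for fixed $c$, our examples only reach dimensions of order $d^{1-1/c}$.

The problem also has a homological side. McCullough and Seceleanu \cite[Question 6.4]{MS13} asked whether the projective dimension of an unmixed homogeneous ideal is bounded in terms of its height and multiplicity. Huneke, Mantero, McCullough and Seceleanu \cite{HMMS13} showed that it is not, for any $c,d\ge2$ other than $c=d=2$. We obtain such a bound for the ideals of locally Cohen--Macaulay schemes, and it is sharp for $d\ge 5$ and large $c$ (Corollary~\ref{pd}). Our proofs are local, so they also give a criterion for a ring of small multiplicity to be Cohen--Macaulay (Corollary~\ref{local}). In embedding codimension two this strengthens a theorem of Huneke \cite{Hun82}.

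\section{Finite algebras over regular local rings}

In this section we translate the problem into a question on the freeness of finite algebras, and recall the intersection inequality that we use to answer it.

\begin{notation}
Projective schemes are defined over an algebraically closed field $k$, and locally Cohen--Macaulay schemes are assumed to have pure dimension. We write $R_X$ for the quotient of the polynomial ring by the saturated ideal of $X\subset\PP^N$. Throughout, $c\ge1$ and $d\ge2$.

We denote by $(A,\fn)$ a regular local ring of dimension $m$, and by $U=\Spec A\setminus\{\fn\}$ its punctured spectrum. The codimension of a point of a scheme is the dimension of its local ring. The codimension of a non-empty closed subset is the least codimension of its points.
\end{notation}

\begin{definition}
We let $n_0(c,d)$ be the least positive integer such that every locally Cohen--Macaulay subscheme $X\subset\PP^{n+c}$ of degree $d$ and dimension $n\ge n_0(c,d)$ is ACM. A priori it may be infinite.
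\end{definition}

\begin{definition}
An $A$-algebra $B$ is \emph{of type $(c,d)$} if it is commutative, generated by $c$ elements as an $A$-algebra, finite and torsion-free of rank $d$ as an $A$-module, and the associated sheaf $\cB$ on $U$ is locally free.
\end{definition}

\begin{lemma}\label{cone}
Let $X\subset\PP^{n+c}$ be locally Cohen--Macaulay of dimension $n$ and degree $d$. If $X$ is not ACM, there is a non-free algebra of type $(c,d)$ over a regular local $k$-algebra of dimension $n+1$. If $X$ is reduced, this algebra can be taken generically \'etale.
\end{lemma}

\begin{proof}
Choose general coordinates $y_0,\dots,y_n,x_1,\dots,x_c$. Then $R_X$ is finite of rank $d$ over $k[y_0,\dots,y_n]$. It is torsion-free, because all its associated primes have dimension $n+1$. The projection $X\to\PP^n$ is flat, since $X$ is locally Cohen--Macaulay of pure dimension $n$. If $X$ is reduced, the projection is generically \'etale by Bertini's theorem. Finally, $X$ is ACM if and only if $R_X$ is free over $k[y_0,\dots,y_n]$. It remains to localise at the ideal $(y_0,\dots,y_n)$.
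\end{proof}

So if $m\le\nu$ for every non-free algebra of type $(c,d)$, then $n_0(c,d)\le\nu$.

Let $B$ be of type $(c,d)$. We say that some elements of $B$ are independent, span, or generate \emph{at a point} $u\in U$ if their images in $B\otimes\kappa(u)$ are linearly independent, span it as a vector space, or generate it as an algebra, respectively. These properties are not affected by extending $\kappa(u)$. We say that they hold \emph{on $U$} if they hold at every point of $U$.

\begin{Remark}\label{basis}
If $B$ is not free, then $m\ge2$, so $\Gamma(U,\OO_U)=A$. In this case no $d$ elements of $B$ are independent on $U$. Otherwise we would have $A^d\subseteq B\subseteq\Gamma(U,\cB)=A^d$.
\end{Remark}

\begin{theorem}[Serre, {\cite[V.B.6, Theorem 3]{Ser00}}]\label{serre}
Let $\fp$ and $\fp'$ be prime ideals of a regular local ring. Every minimal prime of $\fp+\fp'$ has height at most $\hgt\fp+\hgt\fp'$.
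\end{theorem}

\begin{corollary}\label{meet}
If $Z_1,\dots,Z_t$ are non-empty closed subsets of $U$ with empty intersection, then $m\le\sum_i\codim Z_i$.
\end{corollary}

\begin{proof}
Take $\fp_i\in Z_i$ of least height. Then $\fp_1+\dots+\fp_t$ is $\fn$-primary, and we apply Theorem~\ref{serre} repeatedly.
\end{proof}

We will combine this with Krull's height theorem, by which the zero locus of a section of a vector bundle of rank $r$ is empty or has codimension at most $r$. The idea of playing two such loci against each other in a regular local ring appears in the work of Eisenbud, Huneke and Ulrich on order ideals \cite{EHU04}. In the next section, one of the two loci will come from subalgebras of codimension one.

\section{The threshold in large codimension}

We begin with the construction that gives lower bounds for $n_0(c,d)$. It is a variant of the classical Ferrand construction of double structures.

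\begin{lemma}\label{examples}
Let $J\subset k[x_1,\dots,x_c]$ be a homogeneous ideal of colength $d-1$ with $\mu$ minimal generators, and let $1\le n<\mu$. Then there are locally Cohen--Macaulay schemes $X_t\subset\PP^{n+c}$, for $t\ge0$, of dimension $n$ and degree $d$, such that $R_{X_t}$ has depth one. Their Hilbert polynomials are pairwise distinct. In particular, $n_0(c,d)\ge\mu$.
\end{lemma}

\begin{proof}
Let $h_0,\dots,h_{\mu-1}$ be minimal homogeneous generators of $J$. In the ring $S=k[y_0,\dots,y_n,x_1,\dots,x_c]$ put $g_i=y_i^{\,t+\deg h_i}$, for $0\le i\le n$, and
\[
I=(x_1,\dots,x_c)JS+(h_i : i>n)+(g_ih_l-g_lh_i : 0\le i<l\le n).
\]
This is a homogeneous ideal. As a module over $k[y_0,\dots,y_n]$, the quotient $JS/I$ is generated by $h_0,\dots,h_n$, subject to the Koszul relations of the regular sequence $g_0,\dots,g_n$. Since $S/JS$ is free of rank $d-1$, we get
\[
S/I\cong S/JS\oplus(g_0,\dots,g_n)(t)
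\]
as graded $k[y_0,\dots,y_n]$-modules. This module has depth one, so $I$ is saturated. Its sheaf on $\PP^n$ is the sum of a fixed vector bundle of rank $d-1$ and $\OO_{\PP^n}(t)$. Hence the scheme $X_t$ defined by $I$ has the required properties.
\end{proof}

For the upper bound we need two lemmas. The first one is well known.

\begin{lemma}\label{subalgebra}
Let $D$ be a finite-dimensional commutative algebra over an algebraically closed field.
\begin{enumerate}
\item[(i)] Every proper subalgebra of $D$ lies in a subalgebra of codimension one.
\item[(ii)] If $D$ has only finitely many subalgebras of codimension one, then it is generated by one element.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D'\subsetneq D$ be a subalgebra. By Nakayama's lemma, $\dim D/\fm D\ge2$ for some maximal ideal $\fm$ of $D'$. Take a quotient algebra of $D/\fm D$ of dimension two. The inverse image of its constants is a subalgebra as in (i).

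For (ii), the kernel of a non-zero tangent vector at a point of $\Spec D$ is a subalgebra of codimension one, and it determines the vector up to a scalar. So all tangent spaces have dimension at most one, and $\Spec D$ embeds in the affine line.
\end{proof}

The second lemma saves one equation in a dimension count. This saving is what makes the final bound exact.

\begin{lemma}\label{saving}
Let $(A',\fn',k')$ be a regular local ring with $k'$ algebraically closed. Let $D$ be a commutative $A'$-algebra which is free with basis $1,x_1,\dots,x_j,z,z^2,\dots,z^g$, where $j\ge1$ and $g\ge2$. Suppose that the linear span of $x_1,\dots,x_j$ is an ideal of $D\otimes k'$, and that $x_1,\dots,x_j$ generate $D$ at every non-closed point of $\Spec A'$. Then
\[
\dim A'<\binom{j+1}{2}+j.
\]
\end{lemma}

\begin{proof}
We have $D/(\fn',x_1,\dots,x_j)=k'[z]/(p)$, with $p$ monic of degree $g+1$.

Suppose first that $p$ has two distinct roots. They give a closed point of $\Spec(D\otimes_{A'}D)$ off the diagonal, whose local ring has dimension $\dim A'$. Consider in this local ring the $j$ equations $x_a\otimes1=1\otimes x_a$. A geometric point satisfying them is a pair of distinct points in a fibre of $\Spec D$ that the $x_a$ do not separate, so it lies over $\fn'$. Hence $\dim A'\le j$, and we are done.

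After translating $z$, we may therefore assume that $p=z^{g+1}$. Write $D=P/I$, with $P=A'[X_1,\dots,X_j,Z]$. Subtracting from each of the monomials $X_aX_b$ ($a\le b$), $X_aZ$ and $Z^{g+1}$ its expression in the given basis, we obtain
\[
\mu:=\binom{j+1}{2}+j+1
\]
elements $f_{ab}$, $f_a$ and $f_0$ of $I$. Modulo $\fn'$ they have the form
\[
\bar f_{ab}=X_aX_b-\ell_{ab},\qquad \bar f_a=X_aZ-\ell_a,\qquad \bar f_0=Z^{g+1}-\ell_0,
\]
where the $\ell$'s are linear forms in $X_1,\dots,X_j$. The quotient of $P/\fn'P$ by these polynomials is spanned by $1,X_1,\dots,X_j,Z,\dots,Z^g$, so they generate the image $\bar I$ of $I$. As $D$ is flat, $I\cap\fn'P=\fn'I$. It follows that the $f$'s generate $I$ after localising at $(\fn',X_1,\dots,X_j,Z)$, and that every relation among the $\bar f$'s lifts there to a relation among the $f$'s.

Let $w$ be a new variable, and let $Q$ be the localisation of $D[w]$ at the maximal ideal $(\fn',x_1,\dots,x_j,z,w)$. It is Cohen--Macaulay of dimension $\dim A'+1$. For $f\in I$ define $\Delta f\in D[w]$ by
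\[
f(x_1,\dots,x_j,w)=(w-z)\,\Delta f.
\]
The map $\Delta$ is $P$-linear if $X_a$ acts as $x_a$ and $Z$ acts as $w$. Hence the ideal $J=\Delta(I)Q$ is generated by the $\mu$ elements $\Delta f_{ab}$, $\Delta f_a$ and $\Delta f_0$. Modulo $\fn'$ these are $0$, $x_a$ and $z^g+z^{g-1}w+\dots+w^g$, respectively, so
\begin{equation}\label{fibre}
Q/(J+\fn'Q)=k'[z,w]/(z^{g+1},\ z^g+z^{g-1}w+\dots+w^g).
\end{equation}

Consider a geometric point of $V(J)$, at which $z$ and $w$ take values $\zeta$ and $\omega$ in a field $K$. It gives a surjection
\[
D\otimes K\longrightarrow K[Z]/\big((Z-\zeta)(Z-\omega)\big)
\]
sending every $x_a$ to a constant. So the $x_a$ do not generate $D\otimes K$, and the point lies over $\fn'$. By \eqref{fibre}, the ideal $J$ is primary to the maximal ideal of $Q$. Thus $\dim A'+1\le\mu$.

Suppose that equality holds. Then the $\mu$ generators of $J$ form a regular sequence, so the coefficients of every relation among them lie in $J$. Write $\ell_1=\sum\alpha_bX_b$ and $\ell_{11}=\sum\beta_bX_b$. The polynomial
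\[
Z\bar f_{11}-X_1\bar f_1-\sum_{b=1}^j\alpha_b\bar f_{1b}+\sum_{b=1}^j\beta_b\bar f_b
\]
is a linear form in $X_1,\dots,X_j$ and belongs to $\bar I$, so it is zero. In this relation the coefficient of $\bar f_{11}$ is $Z-\alpha_1$. Lifting it and applying $\Delta$, we find that $w-\alpha_1\in J+\fn'Q$. Since $g\ge2$, this contradicts \eqref{fibre}. Therefore $\dim A'+1<\mu$.
\end{proof}

We can now prove the local form of the main result.

\begin{proposition}\label{mainlocal}
If there is a non-free $A$-algebra $B$ of type $(c,d)$, then
\[
m\le\max\Big\{c+\binom{d-2}{2},\ c+d-2,\ \frac{2d^3}{27}\Big\}.
\]
\end{proposition}

\begin{proof}
Write $B=A[x_1,\dots,x_c]$. After renumbering, let $\{x_1,\dots,x_j\}$, with $j\ge0$, be a maximal subset of the generators such that $1,x_1,\dots,x_j$ are independent on $U$.

\smallskip
\emph{Step 1. The case where $x_1,\dots,x_j$ generate on $U$.}
Extend $1,x_1,\dots,x_j$ to a maximal family $1,b_1,\dots,b_{s-1}$ of elements of $B$ that are independent on $U$. Here $s\ge2$ because $d\ge2$, and $s<d$ by Remark~\ref{basis}. The quotient of $\cB$ by the span of this family is a vector bundle of rank $d-s$. By maximality, each of the $\binom s2$ products $b_ib_l$, with $i\le l$, vanishes somewhere as a section of this quotient. These sections have no common zero, for at such a point the family would span a proper subalgebra containing $x_1,\dots,x_j$. Corollary~\ref{meet} gives
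\[
m\le\binom s2(d-s)\le\frac{s^2(d-s)}{2}\le\frac{2d^3}{27}.
\]

\smallskip
\emph{Step 2. Subalgebras of codimension one.}
From now on we assume that the set $\Sigma\subseteq U$ of points at which $x_1,\dots,x_j$ do not generate is non-empty. Let $\cF\subset\cB$ be the subbundle spanned by $1,x_1,\dots,x_j$, and let $g=d-1-j\ge1$ be the rank of $\cB/\cF$. Let $\pi\colon Y\to U$ be the $\PP^{g-1}$-bundle of hyperplanes of $\cB$ that contain $\cF$, with universal sequence
\[
0\longrightarrow\cH\longrightarrow\pi^*\cB\stackrel{\lambda}{\longrightarrow}\cL\longrightarrow0.
\]
The scheme $Y$ is regular, and for $\xi\in Y$ we have
\begin{equation}\label{codims}
\codim_Y\xi=\codim_U\pi(\xi)+\codim_{\pi^{-1}\pi(\xi)}\xi.
\end{equation}
The last term is at most $g-1$, with equality exactly when $\xi$ is closed in its fibre.

Consider the closed subsets $T\subseteq T'\subseteq Y$ given by
\[
T=\{\lambda(\cH\cdot\cH)=0\},\qquad T'=\{\lambda(\pi^*\cF\cdot\cH)=0\}.
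\]
So $T$ parametrises the hyperplanes that are subalgebras, and $T'$ those that are stable under multiplication by $x_1,\dots,x_j$. A hyperplane in $T'$ contains the subalgebra generated by these elements. Together with Lemma~\ref{subalgebra}(i), this shows that $\pi(T)=\pi(T')=\Sigma$. In particular $\Sigma$ is closed. Completing $1,x_1,\dots,x_j$ to a local basis of $\cH$, we see that $T'$ is locally defined by
\[
E:=\binom{j+1}{2}+j(g-1)=\binom{d-1}{2}-\binom g2
\]
equations.

Let $u$ be the generic point of a component of $\Sigma$. Some component of $T'$ has its generic point $\eta$ over $u$, and $\codim_Y\eta\le E$. By \eqref{codims}, $\codim_Uu\le E$. Let $\xi$ be a point of $T$ over $u$ of least codimension. Then
\begin{equation}\label{weak}
\codim_Y\xi\le E+g-1.
\end{equation}

\smallskip
\emph{Step 3. If $j\ge1$ and $g\ge2$, then \eqref{weak} is strict.}
Suppose that equality holds. By \eqref{codims}, $\codim_Uu=E$ and all points of $T$ over $u$ are closed in the fibre, so $T\cap\pi^{-1}(u)$ is finite. Moreover, $\eta$ must be the generic point of $\pi^{-1}(u)$, so $T'$ contains this whole fibre.

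Choose a flat local homomorphism of Noetherian rings $\OO_{U,u}\to A'$ whose closed fibre is an algebraic closure $k'$ of $\kappa(u)$, as in \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Then $A'$ is regular of dimension $E$. Since $u$ is a generic point of $\Sigma$, the elements $x_1,\dots,x_j$ generate $D=B\otimes_AA'$ at all non-closed points of $\Spec A'$.

Let $D_0=D\otimes k'$, and let $F_0\subset D_0$ be the span of $1,x_1,\dots,x_j$. Every hyperplane containing $F_0$ is stable under these elements. Hence $F_0$ is a subalgebra, and each $x_a$ acts on $D_0/F_0$ as a scalar. Subtracting elements of $A'$ from the $x_a$, we may assume that these scalars are zero. Then the span of $x_1,\dots,x_j$ in $D_0$ equals
\[
\fa=\{f\in F_0 : fD_0\subseteq F_0\},
\]
which is an ideal of $D_0$. Since $T\cap\pi^{-1}(u)$ is finite, the algebra $D_0/\fa$, of dimension $g+1$, has finitely many subalgebras of codimension one. By Lemma~\ref{subalgebra}(ii) it is generated by the image of some $z\in D$. Thus $1,x_1,\dots,x_j,z,\dots,z^g$ is a basis of $D$, and Lemma~\ref{saving} gives
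\[
E<\binom{j+1}{2}+j\le E,
\]
a contradiction.

\smallskip
\emph{Step 4. Two disjoint closed subsets of $U$.}
Let $T_j$ be the closure of $\xi$ in $Y$, and for $j<i\le c$ put
\[
T_i=T_{i-1}\cap\{\lambda(x_i)=0\}.
\]
No proper subalgebra contains all the generators, so $T_c$ is empty. Let $i$ be the first index for which $T_i$ is empty. By Krull's theorem, $T_{i-1}$ has a point $\xi'$ with
\[
\codim_Y\xi'\le\codim_Y\xi+c-1-j.
\]
The section $\lambda(x_i)$ vanishes nowhere on $T_{i-1}$. So the fibres of $T_{i-1}\to U$ are both projective and affine, hence finite. By \eqref{codims}, the closed set $Z'=\pi(T_{i-1})$ satisfies
\[
\codim Z'\le\codim_Y\xi'-(g-1)\le\codim_Y\xi+c-j-g.
\]

Let $Z\subset U$ be the zero locus of $x_i$, seen as a section of $\cB/\cF$. It is non-empty by the maximality of $\{x_1,\dots,x_j\}$, so $\codim Z\le g$. It is disjoint from $Z'$, because $\lambda(x_i)$ vanishes on $\pi^{-1}(Z)$. Corollary~\ref{meet} now yields
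\[
m\le\codim_Y\xi+c-j.
\]

If $j=0$, then $E=0$ and $g=d-1$, and \eqref{weak} gives $m\le c+d-2$. If $g=1$, then $j=d-2$, and \eqref{weak} gives
\[
m\le\binom{d-1}{2}+c-(d-2)=c+\binom{d-2}{2}.
\]
In the remaining cases Step 3 applies, and
\[
m\le E+g-2+c-j=c+\binom{d-2}{2}-\frac{(g-2)(g-3)}{2}\le c+\binom{d-2}{2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $X\subset\PP^{n+c}$ be a locally Cohen--Macaulay scheme of dimension $n$ and degree $d$. If
\[
n\ge\max\Big\{c+\binom{d-2}{2},\ c+d-2,\ \frac{2d^3}{27}\Big\},
\]
then $X$ is ACM. Moreover, if $d\ge5$ and $c\ge2d^3/27$, then
\[
n_0(c,d)=c+\binom{d-2}{2}.
\]
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{cone} and Proposition~\ref{mainlocal}. Suppose that $d\ge5$ and $c\ge2d^3/27$. Then the maximum is $c+\binom{d-2}{2}$. Also $c\ge d-2$, and the ideal
\[
J=(x_1,\dots,x_{d-2})^2+(x_{d-1},\dots,x_c)
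\]
has colength $d-1$ and $\binom{d-1}{2}+c-(d-2)=c+\binom{d-2}{2}$ minimal generators. Lemma~\ref{examples} gives the opposite inequality.
\end{proof}

\begin{Remark}
The same proof gives $n_0(c,2)=c$. For $d=3$ or $d=4$, and $c\ge2d^3/27$, it leaves two consecutive values for $n_0(c,d)$.
\end{Remark}

\section{Schemes of small codimension}

For fixed $c$, the bound in Theorem~\ref{main} is cubic in $d$. We now obtain bounds that are linear, or nearly so. In codimension two we rely on the following theorem. It goes back to Brian\c{c}on \cite{Bri77} and Iarrobino \cite{Iar77}; see Premet \cite{Pre03} for arbitrary characteristic.

\begin{theorem}\label{punctual}
Over an algebraically closed field, the subschemes of $\Aff^2$ of length $d$ supported at a given point form a variety of dimension $d-1$.
\end{theorem}

The proof of the next proposition uses two classical ideas. Parts (i) and (ii) apply the argument of van der Waerden's purity theorem to a Hilbert scheme. Part (iii) is a local version, in the manner of \cite{EHU04}, of Tango's theorem on morphisms from projective spaces to Grassmannians \cite{Tan74}.

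\begin{proposition}\label{smalllocal}
Let $B$ be a non-free $A$-algebra of type $(c,d)$.
\begin{enumerate}
\item[(i)] If $c=2$, then $m\le d$.
\item[(ii)] If $A$ is a $k$-algebra and $B$ is generically \'etale, then $m\le c(d-1)$.
\item[(iii)] In all cases, $m\le d(1+\log d)^{c-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the $A$-scheme of quotient algebras of $B$ that are locally free of rank $d$. It is closed in a Grassmannian of the module $B$, hence in some $\PP^r_A$. The sheaf $\cB$ itself defines a section $U\to H$. As $A$ is factorial and $m\ge2$, this section is given by elements $f_0,\dots,f_r\in A$ with no common zero in $U$.

If these elements generated the unit ideal, the section would extend to $\Spec A$. Then $B$ would have a free quotient of rank $d$, and being torsion-free of rank $d$, it would be free. So $(f_0,\dots,f_r)$ is $\fn$-primary. The closure $\Gamma\subseteq H$ of the section is the blow-up of this ideal, so its geometric closed fibre $\Gamma_0$ has dimension $m-1$. The points of $\Gamma_0$ are subschemes of length $d$ of the finite scheme
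\[
W=\Spec(B\otimes_AK)\subset\Aff^c_K,
\]
where $K$ is an algebraic closure of $A/\fn$.

If $c=2$, Theorem~\ref{punctual}, applied at each point of $W$, shows that these subschemes form a family of dimension at most $d-1$. This proves (i).

Under the hypothesis of (ii), the generic point of $\Gamma$ maps to the closure $H^{\circ}\subseteq\Hilb^d(\Aff^c_k)$ of the locus of reduced subschemes. Hence so does all of $\Gamma$. The variety $H^{\circ}$ is irreducible of dimension $cd$. Translation gives a map $\Aff^c_K\times\Gamma_0\to H^{\circ}_K$, which has finite fibres because $W$ is finite. It is not dominant, since the differences between points in the support of a translate lie in a fixed finite set. Therefore $c+m-1\le cd-1$, which is (ii).

For (iii), write $B=A[x_1,\dots,x_c]$. At each point of $U$, the standard monomials for a term order form a basis of the fibre, and this set of $d$ monomials is closed under division. So the monomials $x_1^{a_1}\cdots x_c^{a_c}$ with $\prod(a_i+1)\le d$ span on $U$. Their number is at most
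\[
\sum_{1\le e_1,\dots,e_{c-1}\le d}\frac{d}{e_1\cdots e_{c-1}}\le d(1+\log d)^{c-1}.
\]
Among them choose a minimal family $s_1,\dots,s_M$ that spans on $U$, numbered so that $s_1,\dots,s_j$ is a maximal subfamily that is independent on $U$. By Remark~\ref{basis}, $j<d\le M$.

The locus $Z$ where $s_M$ lies in the span of $s_1,\dots,s_j$ is non-empty, so it has codimension at most $d$. The locus $Z'$ where $s_1,\dots,s_{M-1}$ do not span is also non-empty. It is the zero locus of the last coordinate function on the vector bundle $\ker(\OO_U^M\to\cB)$, so it has codimension at most $M-d$. The sets $Z$ and $Z'$ are disjoint, and Corollary~\ref{meet} gives $m\le M$.
\end{proof}

Together with Lemma~\ref{cone}, this proves our second main result.

\begin{theorem}\label{small}
Let $X\subset\PP^{n+c}$ be a locally Cohen--Macaulay scheme of dimension $n$ and degree $d$. Then $X$ is ACM in each of the following cases:
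\begin{enumerate}
\item[(i)] $c=2$ and $n\ge d$;
\item[(ii)] $X$ is reduced and $n\ge c(d-1)$;
\item[(iii)] $n\ge d(1+\log d)^{c-1}$.
\end{enumerate}
\end{theorem}

\begin{Example}
Two skew lines in $\PP^3$ show that (i) is sharp for $d=2$. For $d=3$ we use a triple plane (for multiple structures of low degree, compare \cite{Man92} and \cite{Vat02}). Take coordinates $a,b,z,x,y$ on $\PP^4$, put $\ell=ax+by$, and let $X$ be defined by
\[
(x,y)^3+(x\ell,\ y\ell)+(b^2\ell-z^2x^2,\ \ ab\ell+z^2xy,\ \ a^2\ell-z^2y^2).
\]
Project $X$ to the plane with coordinates $(a:b:z)$. The fibre over $(0:0:1)$ is defined by $(x,y)^2$. Over any other point, the first two summands define an algebra of dimension four. Its socle is spanned by an element $q$ with $(x^2,xy,y^2)=(b^2,-ab,a^2)\,q$, together with $\ell$. The last three generators then amount to the single relation $\ell=z^2q$. All fibres have length three, so $X$ is flat over $\PP^2$, and hence locally Cohen--Macaulay of degree three.

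If $X$ were ACM, some non-zero linear form in $x$ and $y$ would be part of a basis of $R_X$ over $k[a,b,z]$, and so it would be non-zero on every fibre. But $ax+by$ vanishes on the fibre over $(a:b:0)$. Therefore $n_0(2,3)=3$.
\end{Example}

\begin{Example}
Taking $J=(x_1,\dots,x_c)^s$ in Lemma~\ref{examples}, we get
\[
n_0\Big(c,\ \binom{c+s-1}{c}+1\Big)\ge\binom{c+s-1}{c-1}.
\]
So for fixed $c$, the exponent of $d$ in (iii) cannot be lowered below $1-1/c$. We do not know the true order of growth of $n_0(c,d)$ in $d$, even for $c=2$.
\end{Example}

\section{Projective dimension and local rings}

Let $\nu(c,d)$ be the smaller of the bounds in Proposition~\ref{mainlocal} and Proposition~\ref{smalllocal}(iii) if $c\ne2$, and put $\nu(2,d)=d$. Thus $m\le\nu(c,d)$ for every non-free algebra of type $(c,d)$.

\subsection*{Projective dimension}
We first return to the question of McCullough and Seceleanu.

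\begin{corollary}\label{pd}
Let $X\subset\PP^N$ be locally Cohen--Macaulay of codimension $c$ and degree $d$. Then the projective dimension of $R_X$ over the polynomial ring satisfies
\[
\pd R_X\le c+\nu(c,d)-1.
\]
In particular, $\pd R_X\le d+1$ in codimension two. If $d\ge5$ and $c\ge2d^3/27$, the largest value of $\pd R_X$ is exactly $2c+\binom{d-2}{2}-1$.
\end{corollary}

\begin{proof}
If $X$ is ACM, then $\pd R_X=c$. Otherwise $\dim X\le\nu(c,d)-1$ by Lemma~\ref{cone}. Since $R_X$ has positive depth, $\pd R_X\le N=c+\dim X$. The schemes used in the proof of Theorem~\ref{main}, taken with dimension $c+\binom{d-2}{2}-1$, have depth one and attain this bound.
\end{proof}

\begin{Remark}
The ideal of an ACM scheme of degree $d$ has regularity at most $d$. So for each $n\ge n_0(c,d)$, the locally Cohen--Macaulay subschemes of $\PP^{n+c}$ of dimension $n$ and degree $d$ form a bounded family. In view of the Hilbert polynomials in Lemma~\ref{examples}, for $d\ge5$, $c\ge2d^3/27$ and $n\ge1$, this family is bounded if and only if $n\ge c+\binom{d-2}{2}$.

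In codimension two, Theorem~\ref{small}(i) and the Hilbert--Burch theorem describe the family. Every locally Cohen--Macaulay scheme of codimension two and degree at most $N-2$ in $\PP^N$ is defined by the maximal minors of a homogeneous $t\times(t+1)$ matrix, for some $t$.
\end{Remark}

\subsection*{Local rings of small multiplicity}
We call a local ring unmixed if all its associated primes have the same dimension.

\begin{corollary}\label{local}
Let $R$ be a complete unmixed Noetherian local ring containing a field, with infinite residue field, multiplicity $d$ and embedding codimension at most $c$. If $R_\fq$ is Cohen--Macaulay for every prime $\fq$ of height at most $\nu(c,d)$, then $R$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Choose a coefficient field $K$, and a system of parameters $y_1,\dots,y_r$ that generates a reduction of the maximal ideal. These elements are part of a minimal system of generators of the maximal ideal. So $R$ is generated by $c$ elements as an algebra over $A_0=K[[y_1,\dots,y_r]]$, and it is finite and torsion-free of rank $d$ as an $A_0$-module.

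Suppose that $R$ is not Cohen--Macaulay. Let $\fp\subset A_0$ be minimal among the primes at which $R$ is not free. Then $R_\fp$ is a non-free $(A_0)_\fp$-algebra of type $(c,d)$, so $\hgt\fp\le\nu(c,d)$. By going down, all primes $\fq$ of $R$ over $\fp$ have height $\hgt\fp$, and by hypothesis the rings $R_\fq$ are Cohen--Macaulay. Then $R_\fp$ is free, a contradiction.
\end{proof}

Huneke \cite{Hun82} proved that a complete local ring of multiplicity $d$ containing a field is Cohen--Macaulay if it satisfies Serre's condition $(S_d)$. That condition asks for the Cohen--Macaulay property at primes of height at most $d$, and for depth at least $d$ at all other primes. Since $\nu(2,d)=d$, Corollary~\ref{local} shows that in embedding codimension two the second requirement can be replaced by unmixedness.

\begin{thebibliography}{HMMS13}

\bibitem[BV74]{BV74}
W.~Barth and A.~Van de Ven, \emph{A decomposability criterion for algebraic 2-bundles on projective spaces}, Invent. Math. \textbf{25} (1974), 91--106.

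\bibitem[Bri77]{Bri77}
J.~Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\mathbb{C}\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

\bibitem[Coa10]{Coa10}
I.~Coand\u{a}, \emph{A simple proof of Tyurin's babylonian tower theorem}, arXiv:1011.0870.

\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[EHU04]{EHU04}
D.~Eisenbud, C.~Huneke and B.~Ulrich, \emph{Order ideals and a generalized Krull height theorem}, Math. Ann. \textbf{330} (2004), 417--439.

\bibitem[Fle85]{Fle85}
H.~Flenner, \emph{Babylonian tower theorems on the punctured spectrum}, Math. Ann. \textbf{271} (1985), 153--160.

\bibitem[Har74]{Har74}
R.~Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem[Hun82]{Hun82}
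C.~Huneke, \emph{A remark concerning multiplicities}, Proc. Amer. Math. Soc. \textbf{85} (1982), 331--332.

\bibitem[HMMS13]{HMMS13}
C.~Huneke, P.~Mantero, J.~McCullough and A.~Seceleanu, \emph{Multiple structures with arbitrarily large projective dimension supported on linear subspaces}, arXiv:1301.4147.

\bibitem[Iar77]{Iar77}
A.~Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~188.

\bibitem[Man92]{Man92}
N.~Manolache, \emph{Codimension two linear varieties with nilpotent structures}, Math. Z. \textbf{210} (1992), 573--579.

\bibitem[MS13]{MS13}
J.~McCullough and A.~Seceleanu, \emph{Bounding projective dimension}, in: Commutative Algebra (I.~Peeva, ed.), Springer, 2013, 551--576.

\bibitem[Pre03]{Pre03}
A.~Premet, \emph{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. \textbf{154} (2003), 653--683.

\bibitem[Ran83]{Ran83}
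Z.~Ran, \emph{On projective varieties of codimension 2}, Invent. Math. \textbf{73} (1983), 333--336.

\bibitem[Ser00]{Ser00}
J.-P.~Serre, \emph{Local Algebra}, Springer Monographs in Mathematics, Springer, 2000.

\bibitem[Tan74]{Tan74}
H.~Tango, \emph{On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $\mathrm{Gr}(n,1)$}, J. Math. Kyoto Univ. \textbf{14} (1974), 415--460.

\bibitem[Vat02]{Vat02}
J.~E.~Vatne, \emph{Multiple structures}, arXiv:math/0210042.

\end{thebibliography}

\end{document}
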